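# Space Complexity of Set Membership with a Fixed Number of Bit Probes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many bits are needed to store a set of at most $n$ elements from a universe of size $m$ so that membership can be decided by reading $t$ bits. We prove that $m^{1/(t-2)+o(1)}$ bits suffice for every fixed $t\ge3$ and all $n=o(\log m)$. For growing $n$ in this range, the best known exponents were about $2/t$ from above and $1/(t-1)$ from below. The number of probes needed for a given space exponent, previously known within a factor of two, is therefore determined to within one probe. We also show that non-adaptive schemes need $\Omega(m^{1/\lceil 0.773t\rceil})$ bits once $n$ exceeds a constant depending on $t$, and that three non-adaptive probes achieve $O(m^{5/6}n^{1/6})$ bits for all $n$.

**Index Terms:** Set membership, bit-probe model, adaptivity, trapping sets

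## I. Introduction

Buhrman, Miltersen, Radhakrishnan and Venkatesh in [1] studied the least number $s(m,n,t)$ of bits that can store any set of at most $n$ out of $m$ elements, with membership decided by $t$ probes. For fixed $n$, they proved a lower bound with exponent $1/t$ in $m$ and, for odd $t$, an upper bound with exponent $4/(t+1)$. Alon and Feige in [2] showed that three adaptive probes, or four non-adaptive probes, achieve space $o(m)$ whenever $n=o(m)$. Lewenstein *et al.* [3] gave explicit schemes whose exponent is close to $1/t$ when $t$ is large compared with $\log n$. Garg and Radhakrishnan in [4] obtained the exponent $2/(t+1)$ for odd $t$, and a lower bound whose exponent tends to $1/(t-1)$ as $n$ grows. These two bounds agree at $t=3$ and differ by a factor approaching two for large $t$.

For non-adaptive schemes, the exponent $2/(t-1)$ is attainable for odd $t\ge5$ [4], [5]; see also [6] concerning the logarithmic factor. For three non-adaptive probes, it was shown in [5] that a large class of query functions gives no asymptotic saving when $n\ge\log m$. Whether some other function does was left open.

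In this paper, we close the factor of two for $n=o(\log m)$ by proving that
$$s(m,n,t)\le m^{1/(t-2)}\,2^{2t^2\sqrt{n\log m}} .$$
This improves the exponent for every $t\ge6$. We also prove that non-adaptive schemes cannot attain this bound for $t\ge 9$, and we answer the question about three probes affirmatively.

Our method has a parallel in the work of Chilappagari and Vasic [7] on column-weight-three LDPC codes. They describe the error sets on which a decoder is stuck by two conditions, one on the nodes inside the set and one on the nodes outside it. An extremal set, the shortest cycle, meets the outside condition automatically when the girth is at least ten, and a counting bound shows that this set is small. We borrow the terms trapping set and failure set, and present our constructions through two similar conditions. The set to be stored is enclosed in a small extremal set, which the storage scheme can control without disturbing any element outside it. In our lower bound, counting forces a small configuration on which the scheme fails.

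Section II defines schemes, failure sets and trapping sets. Section III proves the main theorem. Section IV treats non-adaptive schemes, and Section V lists what remains open.

## II. Membership Schemes and Trapping Sets

### A. The Bit-Probe Model

The memory consists of $s$ *cells*, each holding one bit. Each of the $m$ elements has a decision tree of depth at most $t$, which reads cells and then accepts or rejects. The trees are fixed before the set is known, and only probes are counted. A memory *represents* a set $S$ if the elements that accept are exactly those of $S$.

**Definition 1.** A set that is represented by no memory is a *failure set*. The trees form an $(m,n,s,t)$ *scheme* if there is no failure set of size at most $n$.

A scheme is *non-adaptive* if the cells read by an element do not depend on the memory. The least possible $s$ is denoted by $s(m,n,t)$ in general and by $s_N(m,n,t)$ for non-adaptive schemes. Both are nondecreasing in $m$ and $n$. Logarithms are to base two.

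### B. Trapping Sets

**Definition 2.** A set $T$ of elements is a *trapping set* if one can declare some cells *free*, and fix the contents of all other cells, so that:

(a) for every $S\subseteq T$, some assignment to the free cells makes all of $S$ accept and all of $T\setminus S$ reject;

(b) under every assignment to the free cells, all elements outside $T$ reject.

**Lemma 1.** If every set of at most $n$ elements is contained in a trapping set, then the trees form an $(m,n,s,t)$ scheme.

*Proof:* Let $S\subseteq T$, where $T$ is a trapping set. The assignment given by (a) is correct on $T$. By (b), it is also correct outside $T$. ∎

*Remark:* Conditions (a) and (b) correspond to the inside and outside conditions of [7, Theorem 1]. There a trapping set confines errors and is harmful. Here it confines the accepting elements and is useful.

**Example 1.** Let the elements be pairs $(u,v)$. Let $(u,v)$ accept when the cell of row $u$ and the cell of column $v$ both hold $1$. A subgrid $T=B\times B$ satisfies (b): free its row and column cells and set the others to $0$. If $|B|\ge2$, it violates (a), since accepting $(u,u)$ and $(v,v)$ forces $(u,v)$ to accept. Each bit is used up in certifying that a coordinate lies in $B$, and nothing is left to distinguish the elements of $T$.

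## III. Space and the Number of Adaptive Probes

Garg and Radhakrishnan in [4] reach space about $m^{1/k}$ with $2k-1$ probes. They also prove, by an argument based on short cycles, that
$$s(m,n,t)=\Omega\!\left(m^{\frac{1}{t-1}\left(1-\frac{4^t}{n}\right)}\right)\qquad(t\ge3,\ n\ge4^t).\tag{1}$$

We reach space about $m^{1/k}$ with $k+2$ probes. An element has $k$ coordinates and reads one bit for each. One further probe certifies that all $k$ coordinates lie in a small set $B$. In contrast with Example 1, the bits indexed by $B$ remain completely free.

Two ingredients are familiar. Giving queries cells of their own through expansion and matchings is a standard device in this subject [1], [2], [4]. Integer boxes of moderate dimension, which have small sumsets, appear in Behrend's construction [8].

Let $k=t-2\ge1$, and let $q\ge2$ and $D\ge1$ be integers. Put
$$X=\{0,\dots,q-1\}^D,\qquad b=q^{kn},\qquad P=2^kb^k,\qquad R=2kq^DP^2 .$$
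The universe is $X^k$. There are three disjoint groups of cells:

- a *sign cell* $(i,u)$ for each $1\le i\le k$ and $u\in X$, whose bit is read as $+1$ or $-1$;
- a *test cell* for each integer vector $y\in[-k(q-1),k(q-1)]^D$;
- $R$ *answer cells*.

A *route* is a pair $(\sigma,x)\in\{\pm1\}^k\times X^k$. A function $h$, chosen below, maps routes to answer cells. The query for $x=(x_1,\dots,x_k)$ is as follows.

1. Read the sign $\sigma_i$ from cell $(i,x_i)$, for $i=1,\dots,k$.
2. Read the test cell $y=\sum_i\sigma_ix_i$ and the answer cell $h(\sigma,x)$. Accept if both hold $1$.

The *neighbors* of the route $(\sigma,x)$ are the $k$ sign cells $(i,x_i)$ and the answer cell $h(\sigma,x)$. For a set $J$ of routes, $\Gamma(J)$ denotes the set of their neighbors.

**Lemma 2.** There is a function $h$ such that $|\Gamma(J)|\ge|J|$ whenever $J\subseteq\{\pm1\}^k\times B^k$ for some $B\subseteq X$ with $|B|\le b$.

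*Proof:* The proof is given in Appendix A. ∎

Fix such an $h$. It does not depend on the set to be stored.

**Lemma 3.** Let $W$ be a linear subspace of $\mathbb R^D$ of dimension at most $kn$, and let $B=X\cap W$. Then $|B|\le b$, and there is a linear functional $w:\mathbb R^D\to\mathbb R$ whose zeros in $X$ are exactly the points of $B$.

*Proof:* The projection onto some $\dim W$ coordinates is injective on $W$. Hence $|B|\le q^{\dim W}\le b$.

Consider the real vector space of functionals that vanish on $W$. For each $u\in X\setminus W$, those that also vanish at $u$ form a proper subspace. Finitely many proper subspaces do not cover a real vector space, so we may choose $w$ outside all of them. ∎

**Lemma 4.** With $B$ as in Lemma 3, the set $T=B^k$ is a trapping set.

*Proof:* Let the free cells be the answer cells and the sign cells $(i,u)$ with $u\in B$. For $u\notin B$, write the sign of $w(u)$ in each cell $(i,u)$. Write $1$ in test cell $y$ if $w(y)=0$, and write $0$ otherwise.

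*Condition (b).* Take any assignment to the free cells and any element $x$. Let $\sigma$ be the signs that $x$ reads. If $x_i\notin B$, then $\sigma_iw(x_i)=|w(x_i)|$ by construction. If $x_i\in B$, the same equality holds because both sides are zero. The test cell $y$ read by $x$ therefore satisfies
$$w(y)=\sum_{i=1}^k|w(x_i)|.\tag{2}$$
The right side takes its minimum value, zero, exactly on $T$. So elements outside $T$ read $0$ in the test cell and reject, while elements of $T$ read $1$.

*Condition (a).* By Lemmas 2 and 3, every set $J$ of routes in $\{\pm1\}^k\times T$ has at least $|J|$ neighbors. Hall's marriage theorem gives distinct cells $g(\sigma,x)$, one for each such route, with $g(\sigma,x)$ a neighbor of $(\sigma,x)$. All these cells are free. Given $S\subseteq T$, fill them as follows.

- If $g(\sigma,x)$ is the sign cell $(i,x_i)$, write $-\sigma_i$ in it.
- If $g(\sigma,x)$ is the answer cell $h(\sigma,x)$, write $1$ if $x\in S$ and $0$ otherwise.

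Since $g$ is injective, no cell is written twice. Fill the remaining free cells arbitrarily.

Let $x\in T$, and let $\sigma$ be the signs that $x$ now reads. The cell $g(\sigma,x)$ cannot be a sign cell $(i,x_i)$, because that cell would hold $-\sigma_i$. Hence it is the answer cell $h(\sigma,x)$, which holds the correct answer for $x$. The test cell holds $1$, so $x$ accepts if and only if $x\in S$. ∎

It remains to choose the parameters.

**Theorem 1.** For all $t\ge3$ and $1\le n\le\log m$,
$$s(m,n,t)\le m^{1/(t-2)}\,2^{2t^2\sqrt{n\log m}} .$$

*Proof:* Let $S\subseteq X^k$ have at most $n$ elements. Let $W$ be the span of the vectors $x_i$, over all $x\in S$ and $1\le i\le k$. Then $\dim W\le kn$ and $S\subseteq(X\cap W)^k$. By Lemmas 4 and 1, the construction is a scheme for $q^{Dk}$ elements. Its number of cells is at most
$$kq^D+(2kq)^D+R=q^D\left(k+(2k)^D+2k\,4^kq^{2k^2n}\right).\tag{3}$$

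Set
$$\lambda=\sqrt{n\log m},\qquad D=\lceil\lambda\rceil,\qquad q=\lceil m^{1/(kD)}\rceil .$$
Then $q\ge2$ and $q^{Dk}\ge m$. Also $1\le n\le\lambda\le D\le2\lambda$ and $\log q\le1+(\log m)/(kD)$. Using $2k\le2^k$, we obtain
$$q^D\le2^{2\lambda}m^{1/k},\qquad(2k)^D\le2^{2k\lambda},\qquad 2k\,4^k\le2^{3k\lambda},$$
$$q^{2k^2n}\le2^{2k^2n+2kn(\log m)/D}\le2^{(2k^2+2k)\lambda}.$$
Each of the three terms in parentheses in (3) is thus at most $2^{(2k^2+5k)\lambda}$. Since $3\le2^{2\lambda}$, the total is at most $m^{1/k}2^{(2k^2+5k+4)\lambda}$. Finally, $2k^2+5k+4\le2(k+2)^2=2t^2$. ∎

**Corollary 1.** Let $n\to\infty$ with $n=o(\log m)$. For every fixed $t\ge3$,
$$m^{1/(t-1)-o(1)}\le s(m,n,t)\le m^{1/(t-2)+o(1)} .$$
For fixed $0<\varepsilon<1/2$, the least number of probes that achieves space $m^{\varepsilon+o(1)}$ is either $\lceil1/\varepsilon\rceil+1$ or $\lceil1/\varepsilon\rceil+2$.

*Proof:* The bounds are (1) and Theorem 1. The lower bound excludes $t=3$, and hence every smaller $t$. For $t\ge3$ it requires $t-1\ge1/\varepsilon$. The upper bound applies when $t-2\ge1/\varepsilon$. ∎

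*Remark:* The scheme of [4] uses $2\lceil1/\varepsilon\rceil-1$ probes for the same space. For each $t\ge6$, Theorem 1 continues to improve on its exponent for $n\le c_t\log m$, where $c_t>0$ is a small constant. The scheme is not explicit, because $h$ is obtained by a probabilistic argument.

## IV. Extension to Non-Adaptive Schemes

### A. Three Probes

Let each element read three distinct cells. The graph joining elements to cells is then a column-weight-three Tanner graph. For a set $J$ of elements, let $\Gamma(J)$ now denote the cells they read. Our query rule is to **accept when exactly two of the three cells hold $1$**.

**Lemma 5.** Let $1\le n\le m$ and $s=\lceil50\,m^{5/6}n^{1/6}\rceil$. The triples can be chosen so that
$$|\Gamma(J)|>\tfrac95|J|\qquad\text{whenever }1\le|J|\le3n.\tag{4}$$

*Proof:* The proof is given in Appendix A. ∎

We enlarge the given set until no outside element reads two of its cells. This resembles the outside condition of [7]. A similar enlargement is used in [9] to decode expander codes.

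**Lemma 6.** If (4) holds, every set $S_0$ of at most $n$ elements is contained in a trapping set.

*Proof:* Choose a largest set $T\supseteq S_0$ satisfying $|T|\le3n$ and $|\Gamma(T)|\le|T|+2n$. The set $S_0$ itself qualifies. By (4), $|T|<5n/2$, so $|T|+1\le3n$. Let the cells of $\Gamma(T)$ be free, and set all others to $0$.

*Condition (b).* Suppose an element outside $T$ reads at least two cells of $\Gamma(T)$. Adding it to $T$ adds at most one cell, which contradicts the choice of $T$. So every outside element reads at most one $1$ and rejects.

*Condition (a).* Fix $S\subseteq T$, and suppose no assignment is correct on $T$. Let $J\subseteq T$ be a minimal set on which no assignment is correct. Call a cell *private* if exactly one element of $J$ reads it, and *shared* if at least two do. We make three observations.

1. *An element $x\in J\setminus S$ has no private cell.* Otherwise, take an assignment that is correct on $J\setminus\{x\}$. Set the private cell so that the number of ones read by $x$ is not two. The result is correct on $J$.

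2. *An element $x\in J\cap S$ has at most one private cell.* Otherwise, take an assignment that is correct on $J\setminus\{x\}$. Whatever the third cell holds, two private cells can bring the number of ones to two.

3. *Every shared cell is read by an element of $J$ that has no private cell.* Suppose this fails for a shared cell $c$, and let $J_c$ be the elements of $J$ that read $c$. By the first two observations, each of them lies in $S$ and reads $c$, one other shared cell, and one private cell. Take an assignment that is correct on $J\setminus J_c$, and set $c$ to $1$. For each element of $J_c$, set its private cell to the complement of its other shared cell. Every element of $J_c$ now accepts, and no other element of $J$ is affected.

Let $J$ have $j_1$ elements with one private cell, $j_0$ elements with none, and $p$ shared cells. Counting incidences with shared cells gives $2p\le2j_1+3j_0$. The third observation gives $p\le3j_0$. Adding twice the first inequality to the second gives $5p\le4j_1+9j_0$. Therefore
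$$|\Gamma(J)|=j_1+p\le\tfrac95(j_0+j_1)=\tfrac95|J|,$$
which contradicts (4). ∎

**Theorem 2.** For $1\le n\le m$, we have $s_N(m,n,3)\le\lceil50\,m^{5/6}n^{1/6}\rceil$. In particular, $s_N(m,n,3)=o(m)$ whenever $n=o(m)$.

*Proof:* Combine Lemmas 5, 6 and 1. ∎

Two non-adaptive probes give no saving for $n\ge2$ [1]. Three is therefore the least number of non-adaptive probes with this property.

### B. A Lower Bound for Any Number of Probes

The scheme of Section III makes its probes in two rounds. We now show that one round is not enough.

In a non-adaptive scheme, an element $x$ reads cells $a_1(x),\dots,a_t(x)$, with repetitions allowed. We say that $x$ *shows* the pattern in $\{0,1\}^t$ formed by their contents. It answers by applying a Boolean function to this pattern. Some function $f$ is used by at least $m/2^{2^t}$ elements. Let $F_0$ be the set of elements that use $f$. Define
$$g_j=(2t+2)^j,\qquad K_0=1,\qquad K_j=ts(K_{j-1}+g_j)+2 .$$
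For fixed $t$ and $j$, we have $K_j=O(s^j)$.

**Lemma 7.** Every $F\subseteq F_0$ with $|F|\ge K_j$ contains disjoint sets $S$ and $Z$, with $|S|+|Z|\le g_j$, that have the following property. Under any memory for which all of $S$ accept and all of $Z$ reject, the elements of $S$ show at least $2^j$ different patterns.

*Proof:* The proof is given in Appendix B. ∎

We combine this with a dimension argument that limits the number of available patterns. Arguments of this type were applied to membership in [10] and [5].

**Theorem 3.** Fix integers $1\le d\le t$ such that
$$2^d>\sum_{i=0}^{t-d-1}\binom ti .\tag{5}$$
For $n\ge(2t+2)^d$, we have $s_N(m,n,t)=\Omega(m^{1/d})$, with a constant depending only on $t$.

*Proof:* By monotonicity we may take $n=g_d$. For each set $S$ of at most $n$ elements, fix a memory $\mu_S$ that represents it. Call $\sigma\in f^{-1}(1)$ *separable* if some real multilinear polynomial of degree at most $d$ vanishes on $f^{-1}(0)$ but not at $\sigma$. Let $M$ be the set of patterns in $f^{-1}(1)$ that are not separable.

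We first bound $|M|$. A multilinear polynomial of degree at most $d$ that vanishes on $\{0,1\}^t\setminus M$ vanishes on $f^{-1}(0)$. It then vanishes on $M$ as well, so it is zero. Comparing dimensions gives $2^t-|M|\ge\sum_{i\le d}\binom ti$. By (5), it follows that $|M|<2^d$.

Next, let $\sigma$ be separable, with polynomial $p$. Form a matrix with a row for each $x\in F_0$ and a column for each $S$. Its entry is the value of $p$ at the pattern shown by $x$ under $\mu_S$. Each row is a polynomial of degree at most $d$ in the $s$ bits of $\mu_S$, so the rank is at most $(s+1)^d$. Column $S$ is zero outside the rows in $S$. Every nonzero row has a nonzero entry in some column of a column basis, so there are at most $n(s+1)^d$ nonzero rows. In particular, at most $n(s+1)^d$ elements of $F_0$ show $\sigma$ under at least one of the memories $\mu_S$.

Delete these elements from $F_0$, for every separable $\sigma$, and call the remaining set $F$. Then
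$$|F|\ge m/2^{2^t}-2^tn(s+1)^d,$$
and every element of $F\cap S$ shows a pattern in $M$ under $\mu_S$.

If $|F|\ge K_d$, take $S,Z\subseteq F$ from Lemma 7. Under $\mu_S$, the elements of $S$ show at least $2^d$ patterns, all in $M$. This is impossible. Hence $|F|<K_d$, which gives $m=O(s^d)$. ∎

**Corollary 2.** Fix $t$, and let $n\ge(2t+2)^t$. Then
$$s_N(m,n,t)=\Omega\big(m^{1/\lceil0.773t\rceil}\big).$$
If also $t\ge9$ and $n=o(\log m)$, then $s_N(m,n,t)$ exceeds $s(m,n,t)$ by a positive power of $m$.

*Proof:* For $d=\lceil0.773t\rceil$, the sum in (5) is at most $2^{H(0.227)t}$, where $H$ is the binary entropy function. Since $H(0.227)<0.773$, condition (5) holds.

For $t\ge9$ we have $2^{t-3}>1+t+\binom t2$, so (5) also holds with $d=t-3$. The resulting exponent $1/(t-3)$ is larger than the exponent $1/(t-2)$ in Theorem 1. ∎

## V. Conclusion

For growing sets of size $o(\log m)$, the optimal space exponent with $t$ adaptive probes is $1/t+O(1/t^2)$. Non-adaptive schemes need asymptotically at least $1.29$ times as many probes for the same space. Three non-adaptive probes already give sublinear space for every $n=o(m)$.

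We have not located the adaptive exponent within the interval $[1/(t-1),1/(t-2)]$, nor found the exact non-adaptive exponents. The factor of two also remains open when $n$ is much larger than $\log m$, since the coordinates of the stored set can then span all of $\mathbb R^D$.

## Appendix A

*Proof of Lemma 2:* Choose the values of $h$ independently and uniformly among the $R$ answer cells.

Let $U$ be a set of $v\ge1$ sign cells containing at most $b$ cells $(i,u)$ for each $i$. At most $2^kb^k=P$ routes have all their sign cells in $U$. List these routes in a fixed order, and call a route a *repeat* if its answer cell equals that of an earlier route in the list. Given the earlier values of $h$, a route is a repeat with probability at most $P/R$. The probability of at least $v+1$ repeats is therefore at most
$$\binom{P}{v+1}\Big(\frac PR\Big)^{v+1}\le(2kq^D)^{-(v+1)} .$$
There are at most $(kq^D)^v$ choices of $U$ of size $v$, and $\sum_{v\ge1}2^{-(v+1)}<1$. Hence, for some $h$, every such $U$ has at most $|U|$ repeats.

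Let $J$ be a nonempty set as in the lemma, and let $U$ be its set of sign cells. The list for $U$ contains $J$, so it has at least $|J|-|h(J)|$ repeats. It follows that $|\Gamma(J)|=|U|+|h(J)|\ge|J|$. ∎

*Proof of Lemma 5:* Give each element an independent, uniformly random set of three cells. Fix $1\le j\le\min(3n,m)$ and put $v=\lfloor9j/5\rfloor$. Since $s\ge50n$, we have $9j/5\le s$. The probability that some $j$ elements read at most $v$ cells is at most
$$\binom mj\binom sv\Big(\frac vs\Big)^{3j}\le\Big(\frac{em}{j}\Big)^je^v\Big(\frac vs\Big)^{3j-v}\le\left[\frac{e^{14/5}m}{j}\Big(\frac{9j}{5s}\Big)^{6/5}\right]^j .$$
Using $j\le3n$ and $s^{6/5}\ge50^{6/5}mn^{1/5}$, the expression in brackets is at most
$$e^{14/5}(9/5)^{6/5}\,3^{1/5}\,50^{-6/5}<\tfrac12 .$$
The sum over $j$ is less than one, so some choice satisfies (4). ∎

## Appendix B

*Proof of Lemma 7:* We use induction on $j$. For $j=0$, let $S$ be a single element and let $Z$ be empty.

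Let $j\ge1$. For a position $i$ and a cell $c$, the *class* $(i,c)$ consists of the elements $x$ currently in $F$ with $a_i(x)=c$. While some nonempty class has fewer than $K_{j-1}+g_j$ elements, delete its elements from $F$. Each of the $ts$ classes is emptied in this way at most once, so at least two elements survive. Choose two survivors $x$ and $z$.

Consider in turn the $2t$ classes $(i,a_i(x))$ and $(i,a_i(z))$, for $1\le i\le t$, counted with repetition. From each, set aside $x$, $z$ and all elements used earlier, and apply the induction hypothesis to what remains. This is possible because at most $2+2tg_{j-1}\le g_j$ elements are used in total. We obtain $2t$ mutually disjoint pairs of sets. Let $S$ consist of $x$ and the first sets of these pairs. Let $Z$ consist of $z$ and the second sets.

Suppose all of $S$ accept and all of $Z$ reject. Since $x$ and $z$ use the same function $f$, their patterns differ at some position $i$. The first sets chosen in the classes $(i,a_i(x))$ and $(i,a_i(z))$ each show at least $2^{j-1}$ patterns. Every pattern from one differs at position $i$ from every pattern from the other. Thus $S$ shows at least $2^j$ patterns. ∎
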